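\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\fpt{\mathrm{fpt}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\del{\partial}
\def\Sym{\operatorname{Sym}}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakc{\mathfrak{c}}
\def\frakm{\mathfrak{m}}
\def\NN{\mathbf{N}}
\def\PP{\mathbf{P}}
\def\ZZ{\mathbf{Z}}
\def\calO{\mathcal{O}}
\def\dmin{d_{\min}}
\def\dmax{d_{\max}}

\begin{document}
\title{Calabi-Yau $F$-pure thresholds in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth Calabi-Yau hypersurface in $\PP^n$ has $F$-pure threshold $1-h/p$, with $h$ the order of vanishing of the Hasse invariant, whenever $p\ge n-1$, and that this bound is asymptotically optimal. We also determine which numbers occur as such thresholds in a given characteristic, and extend the formula to complete intersections and to hypersurfaces with isolated $F$-pure singularities.
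\end{abstract}
\maketitle

\section{Introduction}

The $F$-pure threshold of Takagi and Watanabe \cite{TW}, see also \cite{MTW}, measures singularities by means of the Frobenius map. For the cone over a smooth Calabi-Yau hypersurface $X\subset\PP^n$, Bhatt and Singh \cite{BS} proved that it equals $1-h/p$, where $h$ is the order of vanishing of the Hasse invariant at $X$, provided that $p\ge n^2-n-1$. We find, up to an error $o(n)$, the true range of this formula, and describe what happens outside that range.

\begin{theorem}\label{thm:formula}
Let $K$ be a field of characteristic $p>0$, let $n\ge2$, and let $f\in K[x_0,\dots,x_n]$ be a form of degree $n+1$ defining a smooth hypersurface $X$. Let $h$ be the order of vanishing of the Hasse invariant on the versal deformation space of $X\subset\PP^n$. Then $h$ is the least integer with $f^{p-1-h}\notin(x_0^p,\dots,x_n^p)$, and $0\le h\le\min\{n-1,\,p-1\}$. If $h=0$ or $ph\ge n-1$, then
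\begin{equation}\label{eq:formula}
\fpt(f)\ =\ 1-\frac hp\,.
\end{equation}
In particular, \eqref{eq:formula} holds whenever $p\ge n-1$.
\end{theorem}

We say that \eqref{eq:formula} \emph{fails for $(n,p)$} if it is false for some smooth Calabi-Yau hypersurface in $\PP^n$ over an algebraically closed field of characteristic $p$. Fermat hypersurfaces show that this can happen when $p\le\sqrt n$, see \cite{Hernandez}. It happens, in fact, almost up to the bound in Theorem~\ref{thm:formula}:

\begin{theorem}\label{thm:sharp}
Let $K$ be algebraically closed of characteristic $p$.
\begin{enumerate}[\quad\rm(1)]
\item If $1\le h\le p-1$ and $n\ge p(h+1)$, there is a smooth Calabi-Yau hypersurface in $\PP^n_K$ at which the Hasse invariant vanishes to order $h$, and for which $\fpt(f)<1-h/p$. Thus \eqref{eq:formula} fails for $(n,p)$ whenever $p\le n/2$.
\item For each $\varepsilon>0$ there is a constant $C(\varepsilon)$ such that, for every $n$, formula \eqref{eq:formula} fails for $(n,p)$ for all but at most $C(\varepsilon)$ of the primes $p\le(1-\varepsilon)n$.
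\end{enumerate}
Consequently, the largest prime for which \eqref{eq:formula} fails in $\PP^n$ is $n-o(n)$.
\end{theorem}

For given $n$ and $p$, Theorems~\ref{thm:formula} and~\ref{thm:sharp}\,(1) decide the validity of \eqref{eq:formula} for every value of $h$ if $n\equiv0$ or $1$ modulo $p$, and for every value other than $\lfloor n/p\rfloor$ in general. We do not settle that last value in all cases; for instance, we do not know whether \eqref{eq:formula} can fail for an odd prime $p=n-2$.

One may then ask which thresholds do occur. Call $\lambda\in(0,1]$ \emph{admissible} if it lies in none of the open intervals $\big(b/p^e,\ b/(p^e-1)\big)$, for positive integers $b$ and $e$. Blickle, Musta\c t\u a, and Smith \cite{BMS} observed that $F$-pure thresholds of hypersurfaces are admissible.

\begin{theorem}\label{thm:values}
Let $K$ be algebraically closed of characteristic $p$, and let $T_n$ be the set of $F$-pure thresholds of smooth Calabi-Yau hypersurfaces in $\PP^n_K$. Let $q>1$ be a power of $p$.
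\begin{enumerate}[\quad\rm(1)]
\item If $n\ge q$, then $T_n$ contains every admissible element of $q^{-1}\ZZ$.
\item If $n=q$ or $n=q+1$, then $T_n$ is precisely the set of admissible elements of $q^{-1}\ZZ$.
\item The union of the sets $T_n$ is the set of admissible elements of $\ZZ[1/p]$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:formula} more generally for complete intersections, see Theorem~\ref{thm:CI}. In the original range $p\ge n^2-n-1$, we show that smoothness may be weakened to having isolated $F$-pure singularities, see Theorem~\ref{thm:singular}.

Part of Theorem~\ref{thm:formula} is already in \cite[Theorem~4.1]{BS}: if $p\ge n-1$ and the partial derivatives of $f$ have no common zero in $\PP^n$, then $p\,(1-\fpt(f))$ is an integer between $0$ and $n-1$. The quadratic bound is used there to identify this integer with $h$; we do that by a Taylor expansion valid in all characteristics. The inequality $h\le n-1$ is due to Ogus \cite{Ogus} for $p\ge n$. Hern\'andez, N\'u\~nez-Betancourt, Witt, and Zhang \cite[Theorem~3.5]{HNWZ} restrict the shape of the threshold for quasi-homogeneous isolated singularities in every characteristic. Under the same hypothesis on partial derivatives, their result and \cite{BMS} give the necessary conditions in Theorem~\ref{thm:values}; the new content of that theorem is existence. M\"uller \cite{Muller} extends the results of \cite{BS} to weighted hypersurfaces, with a bound on $p$ that is again quadratic for the standard grading.

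The device of differentiating a containment in a Frobenius power, which we use in Lemma~\ref{lemma:derivative} and Section~\ref{sec:singular}, is taken from \cite{BS}. It is applied to complete intersections and to isolated non-$F$-pure points by Canton \cite{Canton1,Canton2}; for Frobenius on thickenings of complete intersections, see \cite{BBLSZ}. Lemma~\ref{lemma:generic} is essentially a case of the formula of Smith and Vraciu \cite{SV} for the threshold of a generic form; we include a direct proof.

\section{The $F$-pure threshold}

Throughout, $R=K[x_0,\dots,x_n]$ with $n\ge2$, its homogeneous maximal ideal is $\frakm$, and $q$ denotes a power of $p$. The invariants we study do not change under field extension, so we take $K$ to be algebraically closed. Flatness of Frobenius gives
\begin{equation}\label{eq:flat}
\frakm^{[qq']}:g^{q}\ =\ \big(\frakm^{[q']}:g\big)^{[q]}\qquad\text{for }g\in R\,.
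\end{equation}
In particular, if $g\notin\frakm^{[q']}$ and $g'\notin\frakm^{[q]}$, then $g^qg'\notin\frakm^{[qq']}$.

Write $\langle g\rangle_q$ for the coefficient of $(x_0\cdots x_n)^{q-1}$ in $g$. The \emph{$q$-codegree} of a form $g$ is $(n+1)(q-1)-\deg g$. Note that $g\notin\frakm^{[q]}$ if and only if $\langle ag\rangle_q\neq0$ for some form $a$ whose degree is the $q$-codegree of $g$.

Let $I=(f_1,\dots,f_c)$, where the $f_i$ are a regular sequence of forms of degrees $d_i$ with $d_1+\dots+d_c=n+1$. For $j\in\NN^c$, set $|j|=\sum j_i$, \ $j!=\prod j_i!$, and $j\cdot d=\sum j_id_i$. If each $j_i$ is less than $q$, set
\[
f^{q-1-j}\ :=\ f_1^{q-1-j_1}\cdots f_c^{q-1-j_c}\,;
\]
this form has $q$-codegree $j\cdot d$.

\begin{definition}
Let $\nu_I(q)$ be the largest integer $k$ with $I^k\not\subseteq\frakm^{[q]}$. The \emph{$F$-pure threshold} $\fpt(I)$ is the limit of $\nu_I(q)/q$. For $q=p^e$, we set
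\[
h_e\ :=\ c(q-1)-\nu_I(q)\ =\ \min\big\{\,|j|\ :\ 0\le j_i<q,\ \ f^{q-1-j}\notin\frakm^{[q]}\big\}\,.
\]
Thus $h_0=0$, and $\fpt(I)=c-\lim h_e/p^e$.
\end{definition}

\begin{lemma}\label{lemma:basic}
With the notation above:
\begin{enumerate}[\quad\rm(1)]
\item $h_{e+1}\ge ph_e$ for each $e$. In particular, $\fpt(I)\le c-h_e/p^e$.
\item If $h_1=0$, then $h_e=0$ for each $e$.
\item If $I=(f)$ and $f^b\notin\frakm^{[q]}$ with $q>1$, then $\fpt(f)\ge b/(q-1)$. Moreover, $\fpt(f)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $f^{pq-1-j}\notin\frakm^{[pq]}$, and write $j=pj'+j''$ with $0\le j_i''<p$. As $f^{pq-1-j}$ is a multiple of $(f^{q-1-j'})^p$, we have $f^{q-1-j'}\notin\frakm^{[q]}$, so $|j|\ge ph_e$.

(2) This follows by induction from \eqref{eq:flat}.

(3) By \eqref{eq:flat}, $f^{b(1+q+\dots+q^{k-1})}\notin\frakm^{[q^k]}$ for each $k$, which gives the inequality. If $b/q<\fpt(f)$, then $b<\nu_I(q)+1$ by (1), so $f^b\notin\frakm^{[q]}$ and the inequality applies.
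\end{proof}

\section{Preliminary results}

\begin{lemma}\label{lemma:polar}
Let $g$ be a form, and let $j_1,\dots,j_k$ and $e_1,\dots,e_k$ be nonnegative integers such that each $j_i<p$, and $\sum j_ie_i$ is the $p$-codegree of $g$. Then the polynomial function
\[
(g_1,\dots,g_k)\ \longmapsto\ \big\langle g\,g_1^{j_1}\cdots g_k^{j_k}\big\rangle_p
\qquad\text{on }\ R_{e_1}\times\dots\times R_{e_k}
\]
is nonzero if and only if $g\notin\frakm^{[p]}$.
\end{lemma}

\begin{proof}
Give the $g_i$ indeterminate coefficients, and expand. A monomial in these indeterminates corresponds to a choice, for each $i$, of a multiset of $j_i$ monomials of degree $e_i$. If $x^\beta$ is the product of all the chosen monomials, its coefficient is $\langle gx^\beta\rangle_p$ times a product of multinomial coefficients, and these are nonzero since $j_i<p$. Every monomial $x^\beta$ of degree $\sum j_ie_i$ arises in this way.
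\end{proof}

For the rest of this section, suppose that $I$ defines a smooth variety $X\subset\PP^n$ of dimension $m=n-c\ge1$. Let $\dmin$ and $\dmax$ be the least and the greatest of the $d_i$. We use the Jacobian ring familiar from the Hodge theory of complete intersections,
\[
B\ :=\ (R/I)[y_1,\dots,y_c]\Big/\Big(\sum_i y_i\frac{\del f_i}{\del x_k}\ :\ 0\le k\le n\Big)\,,
\]
bigraded by $\deg x_k=(0,1)$ and $\deg y_i=(1,-d_i)$.

\begin{lemma}\label{lemma:vanishing}
If $B_{s,t}\neq0$ with $s\ge1$ and $t\ge0$, then $s\le m$ and $t\le(m-s)\dmax+1$.
\end{lemma}

\begin{proof}
For each integer $k$, one has $H^0(X,\calO_X(k))=[R/I]_k$, and $H^i(X,\calO_X(k))=0$ for $0<i<m$. Since $\omega_X\simeq\calO_X$, one also has $H^m(X,\calO_X(k))=0$ for $k>0$.

Set $V=\calO_X(1)^{n+1}$ and $N=\bigoplus\calO_X(d_i)$. As $X$ is smooth, the Jacobian matrix gives a surjection $V\to N$. Its kernel $E$ is a vector bundle of rank $m+1$ with trivial determinant. In any characteristic, we have the exact Koszul complex
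\begin{equation}\label{eq:koszul}
0\to\Lambda^sE\to C_s\to\dots\to C_1\to C_0\to0\,,\qquad C_i=\Lambda^iV\otimes\Sym^{s-i}N\,.
\end{equation}
Let $Z_i=\ker(C_i\to C_{i-1})$. Since $B_{s,t}$ is the cokernel of $H^0(C_1(t))\to H^0(C_0(t))$, it embeds in $H^1(Z_1(t))$. The $C_i$ are sums of sheaves $\calO_X(k)$, so $H^i(Z_i(t))$ embeds in $H^{i+1}(Z_{i+1}(t))$ for $1\le i<\min\{s,m\}$.

If $s>m$, then $B_{s,t}$ embeds in $H^m(Z_m(t))$. This is a quotient of $H^m(C_{m+1}(t))$, which is zero because the summands of $C_{m+1}(t)$ have positive degree. Hence $s\le m$, and $B_{s,t}$ embeds in
\[
H^s\big(\Lambda^sE(t)\big)\ \simeq\ H^s\big((\Lambda^rE)^\vee(t)\big)\,,\qquad\text{where }r=m+1-s\,.
\]
Dualizing \eqref{eq:koszul}, with $r$ in place of $s$, gives a left resolution of $(\Lambda^rE)^\vee$ whose $i$-th term is $D_i=(\Lambda^{r-i}V\otimes\Sym^iN)^\vee$. Therefore $H^{s+i}(D_i(t))\neq0$ for some $i\ge0$, and this forces $i=m-s$. The summands of $D_{m-s}=(V\otimes\Sym^{m-s}N)^\vee$ have the form $\calO_X(-k)$ with $k\le(m-s)\dmax+1$, and $H^m(\calO_X(t-k))\neq0$ requires $t\le k$.
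\end{proof}

\begin{lemma}\label{lemma:derivative}
Let $g\notin\frakm^{[q]}$ be a form of $q$-codegree $t$ such that $Ig\subseteq\frakm^{[q]}$. Set
\[
s\ :=\ \min\big\{\,|j|\ :\ 0\le j_i<p,\ \ f^{p-1-j}g^p\notin\frakm^{[pq]}\big\}\,.
\]
If $s\ge1$, then $s\le m$ and $pt\le(m-s)\dmax+1$.
\end{lemma}

\begin{proof}
The integer $s$ exists since $g^p\notin\frakm^{[pq]}$. The form $f^{p-1-j}g^p$ has $pq$-codegree $pt+j\cdot d$. Define a linear functional $\phi$ on $R[y_1,\dots,y_c]_{s,pt}$ by
\[
\phi(ay^j)\ =\ j!\,\big\langle af^{p-1-j}g^p\big\rangle_{pq}
\]
if each $j_i<p$, and $\phi(ay^j)=0$ otherwise. It is nonzero by the choice of $s$. In view of Lemma~\ref{lemma:vanishing}, it suffices to show that $\phi$ factors through $B_{s,pt}$.

Suppose $|j|=s$ and each entry of $j$ is less than $p$. Then $f_if^{p-1-j}g^p\in\frakm^{[pq]}$: this holds by the minimality of $s$ if $j_i\ge1$, and because $(f_ig)^p\in\frakm^{[pq]}$ if $j_i=0$. Thus $\phi$ kills multiples of the $f_i$.

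It remains to see that $\phi$ kills $ay^j\sum_iy_i\,\del f_i/\del x_k$, where $|j|=s-1$. This is clear if an entry of $j$ is at least $p$. Otherwise $f^{p-1-j}g^p\in\frakm^{[pq]}$ by minimality. The ideal $\frakm^{[pq]}$ is stable under $\del/\del x_k$, so, with $\epsilon_i$ denoting the $i$-th unit vector,
\[
\sum_{i\,:\,j_i<p-1}(j_i+1)\,\frac{\del f_i}{\del x_k}\,f^{p-1-(j+\epsilon_i)}g^p\ \in\ \frakm^{[pq]}\,.
\]
Multiplying by $j!\,a$ and applying $\langle\ \rangle_{pq}$ gives the required vanishing.
\end{proof}

\section{Calabi-Yau complete intersections}

The Hasse invariant is recalled after the statement.

\begin{theorem}\label{thm:CI}
Let $I$ define a smooth Calabi-Yau complete intersection $X\subset\PP^n$ of codimension $c$ and dimension $m\ge1$, in any characteristic $p>0$. Let $h$ be the order of vanishing of the Hasse invariant on the versal deformation space of $X\subset\PP^n$. Then:
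\begin{enumerate}[\quad\rm(1)]
\item $h=h_1$, and $h\le m$.
\item If $h_{e+1}\neq ph_e$, then \ $ph_e\,\dmin\le(m-1)\dmax+1$ \ and \ $h_{e+1}\,\dmin\le m\,\dmax+1$.
\item If $h=0$, or if $ph\,\dmin\ge(m-1)\dmax+2$, then $\fpt(I)=c-h/p$.
\end{enumerate}
\end{theorem}

\subsection*{The Hasse invariant}
Let $S\subset R_{d_1}\times\dots\times R_{d_c}$ be the open set of regular sequences, and $\pi\colon\mathcal X\to S$ the universal complete intersection. The Hasse invariant is given by the action of Frobenius on the line bundle $\mathrm R^m\pi_*\calO_{\mathcal X}$. The Koszul complex on $f_1,\dots,f_c$ identifies this bundle with $H^n(\PP^n,\calO(-n-1))\otimes\calO_S$, which is generated by the class of $1/(x_0\cdots x_n)$. Frobenius lifts to the Koszul complex, and acts on its last term as $(f_1\cdots f_c)^{p-1}F$. One thus obtains the classical formula
\[
H(f_1,\dots,f_c)\ =\ \big\langle(f_1\cdots f_c)^{p-1}\big\rangle_p\,.
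\]
For $c=1$, the scheme $S$ is a $\mathbf G_m$-bundle over the space of hypersurfaces used in \cite{BS}. In general, $H^1(X,N)=0$ and $\bigoplus R_{d_i}\to H^0(X,N)$ is onto, so the map from $S$ to the Hilbert scheme is smooth. Orders of vanishing may therefore be computed on $S$.

\begin{proposition}\label{prop:hasse}
At each point of $S$, the order of vanishing of $H$ is $h_1$.
\end{proposition}

\begin{proof}
For $g_i\in R_{d_i}$, the binomial theorem gives
\[
H(f_1+g_1,\dots,f_c+g_c)\ =\ \sum_{0\le j_i<p}(-1)^{|j|}\,\big\langle f^{p-1-j}\,g_1^{j_1}\cdots g_c^{j_c}\big\rangle_p\,.
\]
The summand indexed by $j$ is the component of multidegree $j$ in the coefficients of $g_1,\dots,g_c$. By Lemma~\ref{lemma:polar}, it is nonzero precisely when $f^{p-1-j}\notin\frakm^{[p]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CI}]
Proposition~\ref{prop:hasse} gives $h=h_1$. Lemma~\ref{lemma:derivative}, with $q=1$ and $g=1$, gives $h_1\le m$.

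For (2), let $q=p^e$, and choose $j$ with $|j|=h_e$ and $g:=f^{q-1-j}\notin\frakm^{[q]}$. Then $f_ig\in\frakm^{[q]}$ for each $i$, by minimality if $j_i\ge1$, and because $f_i^q\in\frakm^{[q]}$ if $j_i=0$. The $q$-codegree of $g$ is $j\cdot d\ge h_e\dmin$. Let $s$ be as in Lemma~\ref{lemma:derivative}. Since $f^{p-1-j'}g^p=f^{pq-1-(pj+j')}$, we have
\[
ph_e\ \le\ h_{e+1}\ \le\ ph_e+s\,.
\]
If $h_{e+1}\neq ph_e$, then $s\ge1$, and the lemma yields $ph_e\dmin+s\,\dmax\le m\,\dmax+1$. Both inequalities follow.

For (3), the case $h=0$ is Lemma~\ref{lemma:basic}\,(2). In the other case, since $h_e\ge h$ for $e\ge1$, part (2) shows that $h_{e+1}=ph_e$ for all $e\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Here $m=n-1$ and $\dmin=\dmax=n+1\ge3$. Hence Theorem~\ref{thm:CI}\,(2) reads
\begin{equation}\label{eq:jump}
h_{e+1}\neq ph_e\quad\Longrightarrow\quad ph_e\le n-2\ \text{ and }\ h_{e+1}\le n-1\,,
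\end{equation}
and the inequality in Theorem~\ref{thm:CI}\,(3) reads $ph\ge n-1$. The bound $h_1\le p-1$ holds by definition.
\end{proof}

\section{Hypersurfaces in small characteristic}

From now on $c=1$ and $d=n+1$; variables will be renamed as convenient. Each of our examples is a perturbation of a form $f_0$ whose powers can be computed by hand.

\begin{lemma}\label{lemma:smooth}
Let $U$ be a set of variables, $\Lambda\subset\PP^n$ their common zero locus, and $W=\sum_{u\in U}u^nR_1$. Let $f_0\in R_d$, and suppose that $f_0$ and its partial derivatives have no common zero on $\Lambda$. Then $f_0+\varphi$ defines a smooth hypersurface for general $\varphi\in W$.
\end{lemma}

\begin{proof}
Elements of $W$ vanish to order at least two along $\Lambda$, so there are no singular points on $\Lambda$. At a point $P\notin\Lambda$, some $u\in U$ is nonzero, and $u^nR_1$ maps onto the first-order jets at $P$. Hence the $\varphi$ for which $f_0+\varphi$ is singular at $P$ form an affine subspace of $W$ of codimension $n+1$. Since $P$ varies in dimension $n$, the assertion follows.
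\end{proof}

\begin{lemma}\label{lemma:criterion}
In the setting of Lemma~\ref{lemma:smooth}, let $1\le h\le p-2$, and let $\frakb\subseteq\frakm$ be an ideal such that:
\begin{enumerate}[\quad\rm(a)]
\item $f_0^{p-1-h}\notin\frakm^{[p]}$, while $f_0^{p-h}\in\frakm^{[p]}$ and $\frakb f_0^{p-1-h}\subseteq\frakm^{[p]}$;
\item $\frakb^{[p]}$ contains $f_0^{p-1}$, as well as $u^n$ for each $u\in U$.
\end{enumerate}
Then there is a smooth Calabi-Yau hypersurface with $h_1=h$ and $h_2>ph$, and hence with $\fpt(f)<1-h/p$.
\end{lemma}

\begin{proof}
Take $f=f_0+\varphi$ as in Lemma~\ref{lemma:smooth}. Since $f\equiv f_0$ modulo $\frakb^{[p]}\subseteq\frakm^{[p]}$, conditions (a) and (b) hold for $f$ as well. Thus $h_1=h$, and
\[
f^{p^2-1-ph}\ =\ f^{p-1}\big(f^{p-1-h}\big)^p\ \in\ \big(\frakb f^{p-1-h}\big)^{[p]}\ \subseteq\ \frakm^{[p^2]}\,.\qedhere
\]
\end{proof}

\subsection*{Failure of the formula}

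\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(1)]
If $h=p-1$, then $n\ge p^2$. Lemma~\ref{lemma:smooth}, with $f_0=0$ and $U$ the set of all variables, gives a smooth $f\in\frakm^{[p^2]}$. It has $h_1=p-1$ and $\fpt(f)\le1/p^2$.

Assume $h\le p-2$. Set $\nu=p-1-h$, \ $k=\max\{\nu,h\}$, and $t=d-\nu-k$. Then $k\le p-2$ and $t>h$. Name the variables
\[
x_1,\dots,x_\nu\,,\quad y_1,\dots,y_t\,,\quad z_1,\dots,z_k\,,
\]
and put $Y=y_1\cdots y_t$. As $k(k-h)=\nu(k-h)$, we may write $(z_1\cdots z_k)^{k-h}$ as a product of monomials $M_1,\dots,M_\nu$ of degree $k-h$. Let $f_0=G_1+\dots+G_k$, where
\[
G_j\ =\ \begin{cases}x_j^{p-1}M_jY+x_jz_j^n&\text{ if }j\le\nu\,,\\ y_jz_j^n&\text{ if }\nu<j\le k\,.\end{cases}
\]
Let $U$ consist of the $x_i$ and $y_i$, and let $\frakb$ be generated by all the $x_i$, $y_i^{h+1}$, and $z_i^{2h+1}$.

Each $z_j^n$ is the restriction to $\Lambda$ of a partial derivative of $f_0$, so Lemma~\ref{lemma:smooth} applies. Modulo $\frakm^{[p]}$, we have $f_0\equiv Y\sum x_j^{p-1}M_j$, whence $f_0^{\nu+1}\equiv0$ and
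\[
f_0^\nu\ \equiv\ \nu!\,(x_1\cdots x_\nu)^{p-1}\,Y^\nu\,(z_1\cdots z_k)^{k-h}\,.
\]
Since $k+h+1\ge\nu+h+1=p$, this proves (a). The hypothesis $n\ge p(h+1)$ implies that $\frakb^{[p]}$ contains $u^n$ for $u\in U$, and contains each $z_j^{2n}$. Hence $G_j^2\in\frakb^{[p]}$ for each $j$. As $k\le p-2$, the pigeonhole principle gives $f_0^{p-1}\in\frakb^{[p]}$. Now apply Lemma~\ref{lemma:criterion}.
\end{proof}

To reach primes close to $n$, we replace the $G_j$ by high powers, chosen so that a small power of $G_j$ is divisible by a $p$-th power.

\begin{proposition}\label{prop:large}
Suppose that, for some integer $\ell\ge1$,
\[
\frac{\ell}{\ell+1}\,d+3\ell+3\ \le\ p\ \le\ \frac{\ell+1}{\ell+2}\,d-\ell\,.
\]
Then there is a smooth Calabi-Yau hypersurface in $\PP^n$ with $h=1$ and
\[
\fpt(f)\ =\ 1-\frac1p-\frac1{p^2}\,.
\]
\end{proposition}

\begin{proof}
Set $a=\ell+2$ and $k=\lceil p/(\ell+1)\rceil$. The hypothesis gives
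\[
\frac{\ell+2}{\ell+1}\,p\ \le\ ak\ \le\ d\ \le\ \frac{\ell+1}{\ell}\,(p-3\ell-3)\,.
\]
Comparing the two ends, $p\ge3(\ell+1)^3$. It follows that
\begin{equation}\label{eq:numerics}
\ell k<p\le(\ell+1)k\,,\qquad p+\frac p{\ell+1}\le d<2p\,,\qquad \ell(d-ak)\le\frac p{\ell+1}\,.
\end{equation}

\emph{The parameters.} Choose $t$ with $2\ell+2\le t\le3\ell+1$ and $t\equiv p-2$ modulo $\ell$, and define $r$ by $r\ell+t=p-2$. Then
\[
d\ \le\ r(\ell+1)\ \le\ 2p\ \le\ t(d-p+1)\,.
\]
By the first inequality, there exist integers $b_1,\dots,b_r$ in $[0,\ell+1]$ with sum $d$. Define integers $s_j\in[0,\ell+1]$ and $\gamma_j$ by
\[
\ell d+s_j-a\gamma_j\ =\ p-1-b_j\,.
\]
Then $\gamma_j\ge0$ since $d>p$. Also $\gamma_j\le\ell k$, since \eqref{eq:numerics} gives
\[
a(\gamma_j-\ell k)\ \le\ \frac p{\ell+1}+2(\ell+1)-(p-1)\ \le\ 0\,.
\]

\emph{The form.} Name the variables
\[
z_1,\dots,z_r\,,\quad w_1,\dots,w_t\,,\quad x_1,\dots,x_v\,,\qquad\text{where }v=d-r-t>0\,.
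\]
As $\sum s_j\le t(d-p+1)$, we may write $\prod z_j^{s_j}$ as a product of monomials $M_1,\dots,M_t$ of degree at most $d-p+1$. Let $P_j$ and $Q_i$ be general forms in $K[x_1,\dots,x_v]$ of degrees $a$ and $d-p+1-\deg M_i$ respectively. Set
\[
G_j\ =\ z_j^{d-ak}\big(z_j^a+P_j\big)^k\,,\qquad T_i\ =\ w_i^{p-1}M_iQ_i\,,\qquad f_0\ =\ \sum_{j=1}^rG_j+\sum_{i=1}^tT_i\,.
\]
Let $U$ consist of the $w_i$ and $x_i$, and let $\frakb$ be generated by $U$ and the $z_j^a$. The restriction of $f_0$ to $\Lambda$ is $\sum z_j^d$, and $p$ does not divide $d$, so Lemma~\ref{lemma:smooth} applies. We check the conditions of Lemma~\ref{lemma:criterion} with $h=1$.

\emph{Condition {\rm(b)}.} We have $u^n\in\frakb^{[p]}$ for $u\in U$, since $n\ge p$. The ideal $\frakb^{[p]}$ contains $T_i^2$. It also contains $G_j^{\ell+1}$, which is a multiple of $(z_j^a+P_j)^p$. Since $r\ell+t=p-2$, the pigeonhole principle shows that $f_0^{p-1}\in\frakb^{[p]}$, and that, modulo $\frakb^{[p]}$, the form $f_0^{p-2}$ is a nonzero scalar multiple of $\prod T_i\prod G_j^\ell$.

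\emph{Condition {\rm(a)}.} This last product equals
\[
\prod_iw_i^{p-1}Q_i\ \cdot\sum_{0\le\delta_j\le\ell k}\ \prod_j\binom{\ell k}{\delta_j}\,z_j^{\,p-1-b_j+a(\gamma_j-\delta_j)}\,P_j^{\delta_j}\,.
\]
A term in which some $\delta_j<\gamma_j$ is divisible by $z_j^p$, because $b_j<a$. The term with $\delta=\gamma$ has degree
\[
(p-2)d-t(p-1)-\sum_j(p-1-b_j)\ =\ v(p-1)
\]
in $x_1,\dots,x_v$. Each remaining term has larger degree in these variables, and so lies in $\frakm^{[p]}$. The coefficients $\binom{\ell k}{\gamma_j}$ are nonzero as $\gamma_j\le\ell k<p$. By Lemma~\ref{lemma:polar}, applied in $K[x_1,\dots,x_v]$ with $g=1$, the monomial $(x_1\cdots x_v)^{p-1}$ occurs in $\prod Q_i\prod P_j^{\gamma_j}$. Thus, modulo $\frakm^{[p]}$, the form $f_0^{p-2}$ is a nonzero scalar multiple of
\[
(w_1\cdots w_t\,x_1\cdots x_v)^{p-1}\,\prod_jz_j^{\,p-1-b_j}\,.
\]
This monomial is not in $\frakm^{[p]}$, but its product with $\frakb$ is. Since $f_0^{p-1}\in\frakb^{[p]}\subseteq\frakm^{[p]}$, condition (a) holds.

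Lemma~\ref{lemma:criterion} now provides a smooth $f$ with $h_1=1$ and $h_2>p$. By \eqref{eq:flat}, we have $f^{(p-2)(p+1)}\notin\frakm^{[p^2]}$, so $h_2=p+1$. As $ph_2>n$, it follows from \eqref{eq:jump} that $\fpt(f)=1-h_2/p^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(2)]
By part (1), we need only consider $n/2<p\le(1-\varepsilon)n$. Then $1+\varepsilon<d/p\le2$, so there is a positive integer $\ell<1/\varepsilon$ with
\[
\frac{\ell}{\ell+1}\,d\ \le\ p\ <\ \frac{\ell+1}{\ell+2}\,d\,.
\]
All but at most $4\ell+3$ of the integers in this interval satisfy the hypothesis of Proposition~\ref{prop:large}. We may thus take $C(\varepsilon)=\sum_{\ell<1/\varepsilon}(4\ell+3)$.

For the final assertion, the prime number theorem shows that for $n\gg0$ there are more than $C(\varepsilon)$ primes between $(1-2\varepsilon)n$ and $(1-\varepsilon)n$. On the other hand, \eqref{eq:formula} holds for $p\ge n-1$.
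\end{proof}

\subsection*{The set of thresholds}
Note that an admissible number $\lambda$ satisfies
\begin{equation}\label{eq:admissible}
\lceil\lambda q\rceil-1\ \le\ \lambda(q-1)\qquad\text{for each power $q$ of $p$}\,.
\end{equation}

\begin{lemma}\label{lemma:generic}
Let $\lambda=\mu/q$ be admissible, where $\mu$ is an integer, and let $Q=p^E\ge q$. Then a general form $g$ of degree $q$ in $\mu$ variables satisfies $g^{\lambda Q-1}\notin\frakm^{[Q]}$.
\end{lemma}

\begin{proof}
Write $k=\lambda Q-1=\sum_{i<E}k_ip^i$ in base $p$. We construct monomials $L_E=1,\ L_{E-1},\dots,L_0$ such that $L_i$ has degree $q\lfloor k/p^i\rfloor$, has all exponents less than $p^{E-i}$, and is divisible by $L_{i+1}^p$. Given $L_{i+1}$, the exponents of $L_{i+1}^p$ are less than $p^{E-i}$. We can raise them to obtain $L_i$, since \eqref{eq:admissible} gives
\[
q\lfloor k/p^i\rfloor\ =\ q\big(\lceil\lambda p^{E-i}\rceil-1\big)\ \le\ \mu\,(p^{E-i}-1)\,.
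\]
The quotient $L_i/L_{i+1}^p$ has degree $k_iq$, so it is a product of $k_i$ monomials of degree $q$.

Give $g$ indeterminate coefficients, and expand $g^k=\prod_i(g^{k_i})^{p^i}$. The terms are indexed by the choice, for each $i$, of a multiset of $k_i$ monomials of degree $q$, and the multinomial coefficients are nonzero since $k_i<p$. By the uniqueness of base $p$ expansions, distinct choices give distinct monomials in the indeterminates. Hence there is no cancellation, and $L_0\notin\frakm^{[Q]}$ occurs in $g^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
(1) Let $\lambda=\mu/q$ be admissible, and fix $Q=p^E\ge n$. Take $g$ as in Lemma~\ref{lemma:generic}, and let $f_0$ be the product of $g$ with $d-q$ further distinct variables; there are enough of these since $\mu\le q$. Then $f_0^{\lambda Q-1}\notin\frakm^{[Q]}$. Moreover $f_0^\mu\in\frakm^{[q]}$, since $g^\mu$ has degree $\mu q$ in $\mu$ variables.

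Apply Lemma~\ref{lemma:smooth} with $U$ the set of all variables, and let $f=f_0+\varphi$ for general $\varphi\in W$. Then $f$ defines a smooth hypersurface. We have $f^\mu\in\frakm^{[q]}$, since $W\subseteq\frakm^{[q]}$. We also have $f^{\lambda Q-1}\notin\frakm^{[Q]}$, since this is an open condition on $\varphi$ that holds at $\varphi=0$. Together these give $h_E=(1-\lambda)Q$. If $h_1=0$, then $\fpt(f)=1=\lambda$ by Lemma~\ref{lemma:basic}\,(2). Otherwise $ph_E\ge Q\ge n$, and \eqref{eq:jump} gives $\fpt(f)=1-h_E/Q=\lambda$.

(2), (3) Let $f$ define a smooth Calabi-Yau hypersurface with $\fpt(f)<1$. Then $h_e\ge p^{e-1}$ for $e\ge1$, so by \eqref{eq:jump} there is a largest $e\ge1$ with $h_e\neq ph_{e-1}$. For this $e$, we have
\[
\fpt(f)\ =\ 1-h_e/p^e\qquad\text{and}\qquad h_e\le n-1\,.
\]
The threshold is admissible by Lemma~\ref{lemma:basic}\,(3); with (1), this proves (3). Suppose that $n\le q+1$. Either $e=1$, or else $p^{e-1}\le ph_{e-1}<h_e\le q$. In both cases $p^e$ divides $q$, which proves (2).
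\end{proof}

\begin{example}
In characteristic $2$, the $F$-pure thresholds of smooth Calabi-Yau hypersurfaces in $\PP^8$, and likewise in $\PP^9$, are exactly $1/8$, $1/4$, $3/8$, $1/2$, and $1$.
\end{example}

\section{Singular hypersurfaces}\label{sec:singular}

Proposition~\ref{prop:hasse} does not require smoothness, so it is natural to ask about \eqref{eq:formula} for singular $X$. Some restriction is needed. Take the cuspidal cubic $f=x^3-y^2z$ with $p\equiv1$ modulo $6$. The weights $(2,3,0)$ show that $\fpt(f)\le5/6$. Since $f^{5(p-1)/6}\notin\frakm^{[p]}$, equality holds by Lemma~\ref{lemma:basic}\,(3), and so $\fpt(f)\notin\ZZ[1/p]$.

\begin{theorem}\label{thm:singular}
Let $f$ be a form of degree $n+1$ defining a hypersurface $X\subset\PP^n$ that has finitely many singular points, and is $F$-pure at each of them. Let $h$ be the order of vanishing of the Hasse invariant at $X$ on the space of hypersurfaces. If $p\ge n^2-n-1$, then $\fpt(f)=1-h/p$.
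\end{theorem}

\begin{proof}
Write $f^{p-1}=\sum a_\alpha^p\,x^\alpha$, where $x^\alpha$ runs over the monomials with exponents less than $p$, and let $\fraka$ be the ideal generated by the forms $a_\alpha$. These have degree at most $n$. For any ideal $\frakc$, one has $f^{p-1}\in\frakc^{[p]}$ if and only if $\fraka\subseteq\frakc$. By Fedder's criterion \cite{Fedder}, $R/fR$ is $F$-pure at a maximal ideal $\mathfrak n$ if and only if $f^{p-1}\notin\mathfrak n^{[p]}$. Hence no singular point of $X$ is a zero of $\fraka$, and there is a nonzero form $v\in\fraka$ of degree $n$ vanishing at none of these points.

Let $J$ be the ideal generated by $f$ and its partial derivatives. The linear system $J_{n+1}$ has no base points on the hypersurface $v=0$. Thus $n$ general elements of $J_{n+1}$, together with $v^p$, form a regular sequence. The quotient of $R$ by this sequence vanishes in degrees greater than $n^2+pn-1$, and therefore so does $R/(J+v^pR)$.

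We have $h=h_1$ by Proposition~\ref{prop:hasse}, and may assume $h\ge1$ by Lemma~\ref{lemma:basic}\,(2). Suppose that $s:=h_{e+1}-ph_e$ is positive for some $e\ge1$. Put $q=p^e$ and $g=f^{q-1-h_e}$. Since $g^p\notin\frakm^{[pq]}$, we have $s\le p-1$. Consider
\[
u\ :=\ f^{p-1-s}g^p\ =\ f^{pq-1-h_{e+1}}\ \notin\ \frakm^{[pq]}\,.
\]
As $fu=f^{p-s}g^p$ lies in $\frakm^{[pq]}$, differentiation shows that $Ju\subseteq\frakm^{[pq]}$. Moreover $f^{p-1}g^p\in\frakm^{[pq]}$, so $\fraka\subseteq\frakm^{[q]}:g$ by \eqref{eq:flat}, and hence $v^pu\in\frakm^{[pq]}$. It follows that $R/(J+v^pR)$ is nonzero in degree $(n+1)h_{e+1}$, which is the $pq$-codegree of $u$. Since $h_{e+1}\ge p+1$, we obtain
\[
(n+1)(p+1)\ \le\ n^2+pn-1\,,
\]
that is, $p\le n^2-n-2$, contrary to hypothesis. Hence $h_{e+1}=ph_e$ for all $e\ge1$.
\end{proof}

\end{document}
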